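\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qn}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\gtop}{\gamma_4^{\mathrm{top}}}
\DeclareMathOperator{\Arf}{Arf}

\title[Sharp bounds on the nonorientable four-ball genus]{Sharp smooth and topological bounds on the nonorientable four-ball genus of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From the Alexander polynomial of an $L$-space knot we extract an integer $D$, and show that the smooth nonorientable four-ball genus of the knot is at least $D-1$, and at least $D$ if $D\le 3$. This is optimal for every $D\ge1$ and strengthens a bound of Binns, Kang, Simone and Tru\"ol. For a torus knot, $D$ counts the pinch moves that satisfy a congruence modulo $8$. In the topological category we prove that a knot bounds a locally flat nonorientable surface of first Betti number $r+1$ if the first homology of its double branched cover has $r$ generators. In particular, every torus knot has topological nonorientable four-ball genus at most two. We determine its value for $T_{p,q}$ whenever $pq$ is odd, and whenever $p$ is even and $q$ is square-free.
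\end{abstract}
\maketitle

\section{Introduction}

For a knot $K\subset S^3$, the \emph{nonorientable $4$-ball genus} $\gamma_4(K)$ is the least value of $b_1(F)$ over all smooth, connected, nonorientable surfaces $F\subset B^4$ with boundary $K$ \cite{MY00}. Allowing locally flat surfaces gives its topological counterpart $\gtop(K)\le\gamma_4(K)$.

Neither invariant is known for all torus knots $T_{p,q}$, where $p$ and $q$ are coprime positive integers. Batson \cite{Bat14} observed that a sequence of band moves, called \emph{pinch moves}, turns $T_{p,q}$ into the unknot. Their number $\vartheta(T_{p,q})$ is an upper bound for $\gamma_4(T_{p,q})$ when the knot is nontrivial, and he conjectured that equality holds. It does hold for many families \cite{Bat14,JVC21}, but Lobb \cite{Lob19} showed that it fails for $T_{4,9}$. More counterexamples appear in \cite{Lon20,BKST25,Sin25}, and the cases $p=4,5,6$ are studied further in \cite{FGMP24,Jo26}.

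Our starting point is the following theorem of Binns, Kang, Simone and Tru\"ol \cite[Theorem 1.1]{BKST25}. If $K$ is an $L$-space knot with $\Delta_K(t)=\cdots+t^{-k}-1+t^k-\cdots$, then $\gamma_4(K)\ge k-1$, and $\gamma_4(K)\ge2$ if $k=2$. The integer $k$ is called the \emph{stretch} of $K$. In this article, we will:
\begin{itemize}
\item replace the stretch by a larger invariant, which needs no assumption on the constant term, and find the optimal lower bound on $\gamma_4$ in terms of it (Theorem \ref{thm:main});
\item compute this invariant for every torus knot (Theorem \ref{thm:pinch});
\item and construct locally flat nonorientable surfaces from the linking form alone, which determines $\gtop$ for most torus knots (Section \ref{subsec:top}).
\end{itemize}

Let $K$ be an $L$-space knot with symmetrized Alexander polynomial $\sum_i a_it^i$, and let $t_m=\sum_{j\ge1}ja_{m+j}$ be its torsion coefficients. We define the \emph{depth} of $K$ to be
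\[
D(K)=\max_{m\ge0}\,(2t_0-2t_m-m).
\]

\begin{thm}\label{thm:main}
Every $L$-space knot $K$ satisfies
\[
\gamma_4(K)\ge\begin{cases}D(K)&\text{if }D(K)\le3,\\ D(K)-1&\text{if }D(K)\ge4.\end{cases}
\]
For each $n\ge1$, the knot $T_{2n,2n+1}$ has depth $n$ and attains this bound.
\end{thm}

\begin{rem}
If the constant term is $-1$ and the stretch is $k$, then $t_m-t_{m+1}=\sum_{j>m}a_j=1$ for $0\le m<k$. Taking $m=k$ gives $D(K)\ge k$. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.1]{BKST25}. The depth can be arbitrarily large when the stretch is $1$ (Proposition \ref{prop:family}), and also when the constant term is $+1$ (Example \ref{ex:plus}).
\end{rem}

If a pinch move takes $T_{p,q}$ to $T_{r,s}$, then $pq-rs\equiv2\pmod4$. We call the move \emph{odd} if $pq-rs\equiv6\pmod 8$.

\begin{thm}\label{thm:pinch}
The depth of $T_{p,q}$ is the number of odd moves among the $\vartheta(T_{p,q})$ pinch moves that take it to the unknot.
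\end{thm}

\begin{cor}\label{cor:odd}
Let $T$ be a nontrivial torus knot all of whose pinch moves are odd. Then $\vartheta(T)-1\le\gamma_4(T)\le\vartheta(T)$, and we have the following.
\begin{enumerate}[(a)]
\item If $\vartheta(T)\le3$, then $\gamma_4(T)=\vartheta(T)$. In particular, $\gamma_4(T_{6,q})=3$ for all $q\equiv7,11\pmod{12}$.
\item If the pinch sequence of $T$ passes through a counterexample to Batson's conjecture, such as $T_{8,9}$, then $\gamma_4(T)=\vartheta(T)-1$.
\end{enumerate}
\end{cor}

For the knots $T_{6,q}$ in (a), \cite[Theorem 1.7]{BKST25} gives $\gamma_4\in\{2,3\}$. Every nontrivial torus knot is the result of infinitely many odd pinch moves, so (b) computes $\gamma_4$ on an infinitely branching tree of torus knots. Here is one branch.

\begin{prop}\label{prop:family}
For $j\ge1$ let $K_j=T_{p,q}$, where $q/p=[1,8,2,\dots,2]$ is the regular continued fraction ending in $2j$ twos; thus $K_1=T_{42,47}$. Then $\gamma_4(K_j)=j+3$. On the other hand, $K_j$ has stretch $1$, and the lower bound $|\upsilon-\sigma/2|$ of \cite{OSS17} vanishes on $K_j$.
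\end{prop}

\subsection{Constructing surfaces in the topological category}\label{subsec:top}
Feller and Golla \cite{FG23} proved that $\gtop(T_{2n-1,2n})\le n-2$ for $n\ge5$, which is one less than the smooth value. They asked whether a torus knot can have $\gtop=1<\gamma_4$. In the other direction, \cite[Theorem 1.13]{BKST25} shows that if $p$ is even and $p/2$ is not a square, then the $q$ with $\gtop(T_{p,q})=1$ have density zero. We show that the topological genus of a torus knot is never larger than two.

\begin{thm}\label{thm:toptorus}
Every torus knot satisfies $\gtop(T_{p,q})\le2$. Moreover:
\begin{enumerate}[(a)]
\item If $p$ and $q$ are odd, then $\gtop(T_{p,q})=1$.
\item Let $p$ be even. Then $T_{p,q}$ bounds a locally flat M\"obius band whose complement has fundamental group $\Z/2$ if and only if $p/2$ or $-p/2$ is a square modulo $q$.
\item Let $p$ be even, and let $q_0$ be the product of the primes that divide $q$ to an odd power. If neither $p/2$ nor $-p/2$ is a square modulo $q_0$, then $\gtop(T_{p,q})=2$.
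\end{enumerate}
\end{thm}

Part (c) is the linking form obstruction of Murakami and Yasuhara \cite{MY00}. The new content is the existence of the surfaces. Together they give the exact order of growth in \cite[Theorem 1.13]{BKST25}, and show that its hypothesis on $p$ is necessary.

\begin{thm}\label{thm:asymp}
Fix an even integer $p>0$. If $p/2$ is a perfect square, then $\gtop(T_{p,q})=1$ for all $q$ coprime to $p$. Otherwise there are constants $C_1,C_2>0$ such that, for large $N$,
\[
\frac{C_1N}{\sqrt{\log N}}\le\#\{q\le N\mid\gcd(p,q)=1,\ \gtop(T_{p,q})=1\}\le\frac{C_2N}{\sqrt{\log N}}.
\]
\end{thm}

\begin{rem}
Theorem \ref{thm:asymp} answers \cite[Question 3]{BKST25}: for every even $p$, infinitely many $T_{p,q}$ bound locally flat M\"obius bands. The question of Feller and Golla also has a positive answer, for instance $T_{4,7}$. In fact, for odd $p\ge3$ we have $\gtop(T_{p,2p-1})=1$, whereas $\gamma_4(T_{p,2p-1})=(p-1)/2$ by \cite[Theorem 1.7]{BKST25}.
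\end{rem}

Both theorems follow from a result about arbitrary knots. Write $\Sigma_2(K)$ for the double branched cover of $K$. A lattice is \emph{odd} if it contains a vector of odd square.

\begin{thm}\label{thm:realize}
If the linking form of $\Sigma_2(K)$ is presented by an odd lattice of rank $h$, then $K$ bounds a locally flat nonorientable surface $F\subset B^4$ with $b_1(F)=h$ and $\pi_1(B^4\setminus F)\cong\Z/2$. Consequently, if $H_1(\Sigma_2(K);\Z)$ is generated by $r\ge0$ elements, then
\[
\gtop(K)\le r+1.
\]
In particular, every knot of determinant one bounds a locally flat M\"obius band.
\end{thm}

We prove this by finding, in a spanning surface, a subsurface whose boundary has trivial Alexander polynomial, and replacing it by a Freedman disk. That step goes back to Rudolph \cite{Rud84}. It was developed systematically for orientable surfaces by Feller and Lewark \cite{FL18}, and applied to nonorientable ones in \cite{FG23}. Locally flat M\"obius bands for some knots of low crossing number are found in \cite{Lee26}. What we add is that a nonorientable surface has enough homeomorphisms to prescribe the Seifert form of the subsurface from its symmetrization alone.

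\subsection{A bound involving the normal Euler number}
Let $e(F)$ be the normal Euler number of $F$ relative to the Seifert framing. Theorem \ref{thm:main} is deduced from the following inequality.

\begin{thm}\label{thm:euler}
Let $F\subset B^4$ be a smooth, connected, nonorientable surface bounded by an $L$-space knot $K$. Then
\[
\frac{e(F)}4-\frac{b_1(F)}2\le1-2t_0(K),
\]
and equality is possible only if $b_1(F)\ge3$.
\end{thm}

The Floer-theoretic input is the equivariance of cobordism maps proved in \cite{BKST25}. In particular, the inequality $\gamma_4\ge D-1$ amounts to an exact evaluation of the general bound \cite[Theorem 1.16]{BKST25} on $L$-space knots. The analysis of the case of equality, which gives the optimal form of Theorem \ref{thm:main}, uses the Guillou--Marin congruence. Theorem \ref{thm:euler} complements the work of Sabloff \cite{Sab23} and Cooper \cite{Coo26}, who find the minimum of the other combination $e/4+b_1/2$ for torus knots and for algebraic links.

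\subsection{Questions}
Our results fall short of a complete answer in both categories. Smoothly, we prove the following inequality only when all pinch moves are odd.

\begin{qn}
Is $\gamma_4(T_{p,q})\ge\vartheta(T_{p,q})-1$ for every torus knot?
\end{qn}

For example, Longo's knots $T_{4n,(2n\pm1)^2}$ have depth zero when $n$ is odd, and we do not determine their genus. Topologically, Theorem \ref{thm:toptorus} leaves a case open only when $p$ is even and some prime divides $q$ to a positive even power.

\begin{qn}
Is the converse of Theorem \ref{thm:toptorus}(c) true? In particular, does $T_{4,25}$ bound a locally flat M\"obius band?
\end{qn}

\subsection*{Organization}
Section \ref{sec:background} collects the results that we quote. Section \ref{sec:calc} contains the calculations for torus knots. Theorem \ref{thm:euler} and the inequality in Theorem \ref{thm:main} are proved in Section \ref{sec:involutive}. Section \ref{sec:top}, which is independent of Sections \ref{sec:calc} and \ref{sec:involutive}, proves Theorems \ref{thm:realize}, \ref{thm:toptorus} and \ref{thm:asymp}.

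\section{Background on the nonorientable $4$-ball genus}\label{sec:background}

All surfaces are compact and connected. We fix signs so that the positive trefoil has $\sigma=-2$ and $\upsilon=-1$, and its standard M\"obius band has $e=-6$.

\subsection{Obstructions in the smooth category}
In this subsection, $F\subset B^4$ is a smooth nonorientable surface with boundary $K$, and we write $h=b_1(F)$ and $e=e(F)$.

\begin{lem}[{\cite[Theorem 1.1]{OSS17}}]\label{lem:OSS}
We have $|\upsilon(K)-e/4|\le h/2$.
\end{lem}

The next congruence is well known; compare \cite{Yas96,GL11}.

\begin{lem}\label{lem:GM}
There is an integer $0\le j\le h$ with $e/2+4\Arf(K)\equiv h-2j\pmod 8$.
\end{lem}

\begin{proof}
Close up $F$ in $S^4$ with a pushed-in Seifert surface. The resulting surface has normal Euler number $e$. The Brown invariant of its Guillou--Marin form is $\beta+4\Arf(K)$, where $\beta$ is the Brown invariant of the restriction to $H_1(F;\F)$. The Guillou--Marin theorem \cite{GM86} gives $e/2+\beta+4\Arf(K)\equiv0\pmod8$. Since $F$ is nonorientable, $H_1(F;\F)$ has an orthonormal basis, so $\beta$ is a sum of $h$ terms $\pm1$.
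\end{proof}

Let $CFK(K)$ be the knot Floer complex over $\F[U,V]$. We grade it by the average of its two Maslov gradings, with no shift by the signature, so that $U$ and $V$ have degree $-1$. The \emph{unoriented knot Floer homology} $HFK'(K)$ is the homology of $CFK(K)/(U+V)$. The largest degree of a homogeneous element that is not $U$-torsion is $\upsilon(K)$ \cite{OSS17}. The conjugation map $\iota_K$ of \cite{HM17} induces an $\F[U]$-linear automorphism of $HFK'(K)$.

\begin{prop}[\cite{BKST25}]\label{prop:BKST}
There is a homogeneous element $x_F\in HFK'(K)$ of degree $e/4-h/2$ which is not $U$-torsion and satisfies $\iota_K(Ux_F)=Ux_F$.
\end{prop}

Here $x_F$ is the image of $1$ under Fan's cobordism map for $F$, regarded as a cobordism from the empty link to $K$. Its degree is given by \cite[Proposition 7.2.5]{Fan19}. The other two properties are established in the proof of \cite[Theorem 1.16]{BKST25}, the first from \cite{GM23} and the second from \cite[Lemmas 4.15 and 4.19]{BKST25}.

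\subsection{Linking forms and locally flat surfaces}
A \emph{lattice} is a finitely generated free abelian group $L$ with a nondegenerate symmetric integer bilinear form. It \emph{presents} the induced $\Q/\Z$-valued form on $L^*/L$. The overall sign in this convention will play no role.

\begin{lem}[\cite{KP53,Wal72}]\label{lem:stable}
If two lattices $L_0$ and $L_1$ present isomorphic forms, then $L_0\oplus M_0\cong L_1\oplus M_1$ for some unimodular lattices $M_0$ and $M_1$.
\end{lem}

A spanning surface $F\subset S^3$ for $K$ carries the Gordon--Litherland form $G_F$ on $H_1(F;\Z)$ \cite{GL78}. We use the following standard properties.
\begin{itemize}
\item $G_F$ presents the linking form of $\Sigma_2(K)$. In particular its determinant is odd.
\item Modulo $2$, it is the intersection form of $F$.
\item On an orientable subsurface, it is the symmetrized Seifert form.
\item Taking a boundary connected sum with a once half-twisted unknotted band does not change $K$, and adds a summand $\langle1\rangle$ or $\langle-1\rangle$ according to the sense of the twist. We call this \emph{adding a crosscap}.
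\end{itemize}

\begin{lem}[{\cite[Lemma 5.3 and Proposition 5.4]{BKST25}}]\label{lem:linking}
If $p$ is even, then $H_1(\Sigma_2(T_{p,q});\Z)\cong\Z/q$, and some generator has self-linking $-p/2q$.
\end{lem}

If $p$ and $q$ are both odd, then $\Sigma_2(T_{p,q})$ is an integral homology sphere.

\subsection{Pinch moves}
Let $p,q\ge2$. There are exactly two pairs $(a,b)$ with $0<a<p$, $0<b<q$ and $|aq-bp|=1$, and their sum is $(p,q)$. A pinch move takes $T_{p,q}$ to $T_{|p-2a|,|q-2b|}$; see \cite{Bat14} and \cite[Lemma 2.1]{JVC21}. Since $|q(p-2a)-p(q-2b)|=2$, the numbers $p-2a$ and $q-2b$ do not have opposite signs. So both are nonnegative for one of the two pairs. Pinch moves $T_{p,q}\to T_{r,s}$ therefore correspond exactly to relations
\begin{equation}\label{eq:pinch}
(p,q)=(r,s)+2(a,b),\qquad a,b\ge1,\quad r,s\ge0,\quad|as-br|=1,
\end{equation}
where $T_{0,1}$ and $T_{1,0}$ denote the unknot. After interchanging the two coordinates if necessary, we may assume that $as-br=1$. Then
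\begin{equation}\label{eq:m}
pq-rs=4\mu+2,\qquad\text{where }\mu=b(r+a).
\end{equation}
Thus the move is odd exactly when $\mu$ is odd. A pinch move is a cobordism that raises the first Betti number by one, so $\gamma_4(T_{p,q})\le\gamma_4(T_{r,s})+1$.

\section{Calculations: Proofs of Theorem \ref{thm:pinch}, Corollary \ref{cor:odd}, and Proposition \ref{prop:family}}\label{sec:calc}

For an $L$-space knot we have $\upsilon=-\min_{m\ge0}(2t_m+m)$, as we recall in Section \ref{sec:involutive}. Hence
\begin{equation}\label{eq:depth}
D(K)=2t_0(K)+\upsilon(K).
\end{equation}
We compute the change in each term under a pinch move.

\subsection{The depth of a torus knot}
The first lemma is contained in \cite{JVC21,Sab23}. We include a short proof.

\begin{lem}\label{lem:ups}
In the notation of \eqref{eq:pinch} and \eqref{eq:m}, $\upsilon(T_{p,q})-\upsilon(T_{r,s})=-\mu$.
\end{lem}

\begin{proof}
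We show that
\[
\upsilon(T_{p,q})-\upsilon(T_{r,s})=\tfrac12-\tfrac14(pq-rs)
\]
whenever $(p,q)=(r,s)+2(a,b)$ with $a,b,r,s\ge0$ and $|as-br|=1$. This holds for $(a,b)=(1,0)$ and $(r,s)=(0,1)$. Every other case is reached from this one by repeatedly applying the maps $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,x+y)$ to all the vectors. The first map changes neither side. By \cite[Propositions 2.1 and 2.2]{FK17},
\[
\upsilon(T_{x,x+y})=\upsilon(T_{x,y})-\lfloor x^2/4\rfloor.
\]
Since $p\equiv r\pmod2$, the second map lowers both sides by $(p^2-r^2)/4$.
\end{proof}

\begin{lem}\label{lem:t0}
In the same notation, $t_0(T_{p,q})-t_0(T_{r,s})=\lceil\mu/2\rceil$.
\end{lem}

\begin{proof}
Let $g=(p-1)(q-1)/2$, and let $S$ be the semigroup generated by $p$ and $q$. Recall that $t^g\Delta(t)/(1-t)=\sum_{i\in S}t^i$. Dividing once more by $1-t$ and taking the coefficient of $t^{g-1}$ gives $t_0=\#\{i\in S\mid i<g\}$. Each such element is uniquely of the form $ip+jq$ with $i,j\ge0$. Setting $x=2i+1$ and $y=2j+1$, we obtain
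\[
t_0(T_{p,q})=\#\{(x,y)\mid x,y\text{ odd and positive},\ px+qy<pq\}.
\]
This formula also holds for the unknots.

Assume that $as-br=1$. The point $P=(2b,r)$ lies below the line $px+qy=pq$, because $2bp+rq=pq-2$. The triangle with vertices $(0,p)$, $P$ and $(q,0)$ has area $1$, and it has four lattice points on its boundary. By Pick's theorem it has none in its interior. So we must count the points with odd positive coordinates lying on or below the broken line from $(0,p)$ through $P$ to $(q,0)$.

After translation by $(-2b,0)$, those with $x>2b$ are exactly the points counted by $t_0(T_{r,s})$. For odd $x$ with $0<x<2b$, the number of odd $y$ with $0<y\le p-ax/b$ is $\lfloor u_x\rfloor$, where
\[
u_x=\tfrac12(p+1-ax/b).
\]
We have $u_x+u_{2b-x}=r+a+1$. Hence $\lfloor u_x\rfloor+\lfloor u_{2b-x}\rfloor$ equals $r+a+1$ if $u_x$ is an integer, and $r+a$ otherwise. As $\gcd(a,b)=1$, the first case occurs only when $x=b$ and $r+a$ is odd. So it occurs once if $\mu=b(r+a)$ is odd, and never if $\mu$ is even. Summing over the $b$ values of $x$ gives $2\sum_x\lfloor u_x\rfloor=2\lceil\mu/2\rceil$.
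\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pinch}]
By \eqref{eq:depth} and the two lemmas, $D(T_{p,q})-D(T_{r,s})=2\lceil\mu/2\rceil-\mu$. This is $1$ if the move is odd and $0$ otherwise. The unknot has depth zero.
\end{proof}

\subsection{Families of torus knots}

\begin{proof}[Proof of Corollary \ref{cor:odd} and of the last statement of Theorem \ref{thm:main}]
If all moves are odd, then $D(T)=\vartheta(T)$. The inequality in Theorem \ref{thm:main} then gives the lower bounds. In case (b), the pinch moves from $T$ down to the counterexample give $\gamma_4(T)\le\vartheta(T)-1$. The knot $T_{8,9}$ is a counterexample, since $\vartheta(T_{8,9})=4$ and $\gamma_4(T_{8,9})\le3$ by \cite[Theorem 3.1]{Lon20}.

The knot $T_{2n,2nk+1}$ is unknotted by $n$ pinch moves, each with $(a,b)=(1,k)$ and $r$ even. They are all odd when $k$ is odd. Taking $n=3$ covers $T_{6,q}$ for $q\equiv7\pmod{12}$. Taking $k=1$, we find that $T_{2n,2n+1}$ has depth $n$. Its genus is $n$ for $n\le3$ by (a), and $n-1$ for $n\ge4$ by (b).

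Finally, for even $k\ge2$, the three moves
\[
T_{6,6k-1}\to T_{4,4k-1}\to T_{2,2k-1}\to T_{0,1}
\]
lower the product of the parameters by $20k-2$, $12k-2$ and $4k-2$. Each of these is $6$ modulo $8$.
\end{proof}

Given a nontrivial $T_{r,s}$, replacing $(a,b)$ by $(a,b)+(r,s)$ in \eqref{eq:pinch} changes $pq-rs$ by $4(p+r)s+4r(q-s)/2\cdot 2+4rs$ or, more simply, changes $\mu=b(r+a)$ by $br+as+2rs\equiv1\pmod2$. So the pinch moves ending at $T_{r,s}$ with $as-br=1$ are alternately odd and even, and infinitely many are odd.

\begin{proof}[Proof of Proposition \ref{prop:family}]
Let $v_0=(1,1)$, $v_1=(8,9)$ and $v_{i+1}=2v_i+v_{i-1}$. Then $K_j$ has parameters $v_{2j+1}$. The relation $v_{2j+1}=v_{2j-1}+2v_{2j}$ is of the form \eqref{eq:pinch}. By induction it has $as-br=1$, with $r$ even and $a,b$ odd. So it is an odd pinch move. Thus $K_j$ reaches $T_{8,9}$ by $j$ odd moves, and Corollary \ref{cor:odd}(b) gives $\gamma_4(K_j)=j+3$.

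The last partial quotient of $q/p$ is $2$, so the stretch is $1$ by \cite[Theorem 3.10]{BH19}. All the pinch moves of $K_j$ have $as-br=1$, so they are negative in the terminology of \cite{JVC21}. Since $p$ is even, $\upsilon(K_j)=\sigma(K_j)/2$ by \cite[Theorem 1.8]{JVC21}.
\end{proof}

\begin{exmp}\label{ex:plus}
The knot $T_{6n+2,6n+5}$ pinches to $T_{2n,2n+1}$, with $(a,b)=(2n+1,2n+2)$. This move is not odd, so the depth is $n$ and $\gamma_4\ge n-1$. Here $g=(2n+1)(6n+2)+n(6n+5)$ lies in the semigroup, so the constant term of the Alexander polynomial is $+1$.
\end{exmp}

\section{The involutive bound for $L$-space knots}\label{sec:involutive}

Let $K$ be an $L$-space knot. Then $CFK(K)$ is a staircase complex \cite{OS05}, on which $\iota_K$ acts by reflection \cite[Section 7]{HM17}. The homology of the staircase is the ideal
\[
I=\left(U^{t_m}V^{t_m+m},\ U^{t_m+m}V^{t_m}\ \middle|\ m\ge0\right)\subset\F[U,V],
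\]
and $\iota_K$ acts on $I$ by interchanging $U$ and $V$. Moreover, $(UV)^i\in I$ if and only if $i\ge t_0$.

Multiplication by $U+V$ is injective on $I$, so $HFK'(K)=I/(U+V)I$. Setting $V=U$ gives a map $HFK'(K)\to\F[U]$. It becomes an isomorphism after inverting $U$, because $I$ has finite codimension. Its kernel is therefore the $U$-torsion submodule. In particular $\upsilon(K)=-\min_m(2t_m+m)$, which proves \eqref{eq:depth}.

The next lemma is in the spirit of the computations with symmetric graded roots in \cite{DM19} and \cite[Lemma 4.20]{BKST25}.

\begin{lem}\label{lem:invariant}
If $x\in HFK'(K)$ is homogeneous, is not $U$-torsion, and is fixed by $\iota_K$, then $\deg x\le-2t_0$.
\end{lem}

\begin{proof}
Let $\deg x=-n$. Consider the graph whose vertices are the monomials in $I$ of total exponent $n$, and which has an edge from $Uw$ to $Vw$ for each monomial $w\in I$ of total exponent $n-1$. The part of $I/(U+V)I$ in degree $-n$ has the components of this graph as a basis.

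Since $x$ is not torsion, it is the sum of an odd number of components. The involution $\iota_K$ permutes these, so it preserves one of them. The graph is a subgraph of the path $U^n,U^{n-1}V,\dots,V^n$, and $\iota_K$ acts by reflecting this path. An invariant component must contain the midpoint of the path. The midpoint is the vertex $(UV)^{n/2}$ if $n$ is even, and lies on the edge $(UV)^{(n-1)/2}$ if $n$ is odd. In either case $(UV)^{\lfloor n/2\rfloor}\in I$, so $n\ge2t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Write $h=b_1(F)$ and $d=e(F)/4-h/2$. Applying Lemma \ref{lem:invariant} to the element $Ux_F$ from Proposition \ref{prop:BKST} gives $d-1\le-2t_0$. This is the stated inequality.

Next, we have
\[
\Arf(K)\equiv\tfrac12\Delta_K''(1)=t_0+2\sum_{m\ge1}t_m\equiv t_0\pmod2.
\]
Lemma \ref{lem:GM} therefore says that $d+2t_0\equiv-j\pmod4$ for some $0\le j\le h$. If $d+2t_0=1$, then $j\equiv3\pmod4$, and so $h\ge3$.
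\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:main}]
With $F$, $h$ and $d$ as above, Lemma \ref{lem:OSS} gives $d+h\ge\upsilon(K)$. By Theorem \ref{thm:euler} and \eqref{eq:depth},
\[
h\ge\upsilon(K)-d\ge\upsilon(K)+2t_0-1=D(K)-1.
\]
If $h=D(K)-1$, then equality holds in Theorem \ref{thm:euler}. This forces $h\ge3$, that is, $D(K)\ge4$.
\end{proof}

\section{Constructing locally flat surfaces}\label{sec:top}

\subsection{Homeomorphisms of nonorientable surfaces}
Let $F$ be a nonorientable surface with one boundary component, which we orient. View $F$ as a disk with $N$ crosscaps. Their cores $x_1,\dots,x_N$, suitably oriented, form a basis of $H_1(F;\Z)$ with $[\partial F]=2(x_1+\dots+x_N)$. So there is a well-defined class $c_F$ with $2c_F=[\partial F]$. It is characteristic, meaning that $c_F\cdot x\equiv x\cdot x\pmod 2$ for all $x$.

For closed nonorientable surfaces, every automorphism of integral first homology that preserves the mod $2$ intersection form is induced by a homeomorphism \cite{MP85,GP05}. We need a version with boundary.

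\begin{lem}\label{lem:mcg}
Let $\varphi$ be an automorphism of $H_1(F;\Z)$ that fixes $c_F$ and preserves the mod $2$ intersection form. Then $\varphi$ or $-\varphi$ is induced by a homeomorphism of $F$.
\end{lem}

\begin{proof}
Write $c=c_F$, and let $\widehat F$ be $F$ capped off with a disk. The map $\varphi$ descends to $H_1(\widehat F;\Z)=H_1(F;\Z)/2c$, where it is induced by a homeomorphism. After an isotopy this homeomorphism preserves the disk. Its restriction to $F$ sends $c$ to $\pm c$ and agrees with $\varphi$ modulo $2$. Composing with its inverse, and changing the sign if necessary, we may assume that $\varphi$ lies in the group
\[
\Gamma=\{\varphi\mid\varphi(c)=c,\ \varphi\equiv\mathrm{id}\bmod2\}.
\]

For $i\ne j$, sliding the $i$th crosscap through the $j$th induces the map $Y_{ij}$ given by
\[
x_i\mapsto-x_i,\qquad x_j\mapsto x_j+2x_i,\qquad x_k\mapsto x_k\quad(k\ne i,j).
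\]
We claim that these maps generate $\Gamma$. Use the basis $x_1,\dots,x_{N-1},c$, and let $i,j<N$. In this basis $Y_{iN}$ only changes the sign of $x_i$, and $Y_{ij}Y_{iN}$ is the elementary map $x_j\mapsto x_j+2x_i$. By the Euclidean algorithm, these maps generate the level two subgroup $\Gamma'$ of $GL_{N-1}(\Z)$, acting on the span of $x_1,\dots,x_{N-1}$ and fixing $c$. Finally, $Y_{Nj}$ fixes the basis vectors other than $x_j$, and
\[
Y_{Nj}(x_j)=-x_j-2\sum_{i<N,\ i\ne j}x_i+2c.
\]
Composing with an element of $\Gamma'$ gives the elementary map $x_j\mapsto x_j-2c$. These maps and $\Gamma'$ generate $\Gamma$.
\end{proof}

\subsection{Finding a subsurface with trivial Alexander polynomial}
Let $H$ be the hyperbolic plane, with Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $E=\langle1\rangle\oplus\langle-1\rangle$, with orthogonal generators $x_\pm$ of square $\pm1$.

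\begin{lem}\label{lem:hyp}
Let $L$ be a lattice and let $v\in L$ have odd square. There is an isometry $L\oplus E\to L\oplus H$ such that, for every $y\in L$, the image of $y+x_++x_-$ has $L$-component $y-2v$.
\end{lem}

\begin{proof}
Put $u=x_+-x_-$ and $w=x_++v-\frac12(1+v\cdot v)u$. Then $u\cdot u=w\cdot w=0$ and $u\cdot w=1$, so $u$ and $w$ span a summand $H$. The map $y\mapsto y-(y\cdot v)u$ is an isometry from $L$ onto its orthogonal complement. The vector $y+x_++x_-$ pairs to $2$ with $u$. Its projection to the complement is therefore congruent modulo $u$ to $y+x_++x_--2w$, and hence to $y-2v$.
\end{proof}

\begin{lem}\label{lem:primitive}
Let $Q$ be an odd lattice presenting the linking form of $\Sigma_2(K)$. Then $K$ has a nonorientable spanning surface $F\subset S^3$ with an isometry $G_F\cong Q\oplus H^g$, for some $g\ge 1$, under which the $Q$-component of $c_F$ is primitive.
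\end{lem}

\begin{proof}
Start with any spanning surface $F_0$. By Lemma \ref{lem:stable}, $G_{F_0}\oplus M_0\cong Q\oplus M_1$ with $M_0$ and $M_1$ unimodular. Add $E$ to both sides. Then $M_0$ and $M_1$ are odd and indefinite, and hence diagonal. Adding further summands $\langle\pm1\rangle$ to both sides, we may assume that $M_1\cong E^{g-1}$. So adding crosscaps to $F_0$ gives a spanning surface $F_1$ with
\[
G_{F_1}\cong Q\oplus E^{g-1}\cong Q\oplus H^{g-1}.
\]
The second isometry comes from Lemma \ref{lem:hyp}, because $Q$ is odd.

Let $y$ be the $Q$-component of $c_{F_1}$. It is characteristic for the odd lattice $Q$, so $y\notin2Q$. Choose $v_0\in Q$ of odd square. Then $y-2v_0\notin 2Q$, so its class in $Q/4Q$ is part of a basis. The reduction $GL_h(\Z)\to GL_h(\Z/4)$ is onto, where $h$ is the rank of $Q$. So $y-2v_0-4v_1$ is primitive for some $v_1\in Q$. The vector $v=v_0+2v_1$ has odd square.

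Now add two crosscaps of opposite signs to $F_1$ to obtain $F$. Then $G_F=G_{F_1}\oplus E$ and $c_F=c_{F_1}+x_++x_-$. Apply Lemma \ref{lem:hyp} with $L=Q\oplus H^{g-1}$ and this $v$. The $Q$-component of $c_F$ becomes $y-2v$, which is primitive.
\end{proof}

\begin{prop}\label{prop:subsurface}
The surface $F$ of Lemma \ref{lem:primitive} contains in its interior an orientable subsurface $S$ of genus $g$ whose boundary is a knot with trivial Alexander polynomial.
\end{prop}

\begin{proof}
Write $c_F=c_Q+c_H$ according to the splitting $Q\oplus H^g$, and let $a_1,b_1,\dots,a_g,b_g$ be the standard basis of $H^g$. Since $c_H$ is characteristic for an even unimodular lattice, $c_H\in2H^g$.

The form on $Q/2Q$ is nondegenerate and not alternating, so it has an orthonormal basis $\bar z_1,\dots,\bar z_h$. The sum of this basis is the characteristic element, which is $c_Q$ modulo $2$. As $c_Q$ is primitive, we can lift $\bar z_1,\dots,\bar z_{h-1}$ so that $z_1,\dots,z_{h-1},c_Q$ is a basis of $Q$. (Lift a basis of $Q/\Z c_Q$ first, and then adjust by multiples of $c_Q$.) Put $z_h=c_F-z_1-\dots-z_{h-1}$. We obtain a basis $\{a_i,b_i,z_j\}$ of $H_1(F;\Z)$ with the following properties:
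\begin{itemize}
\item modulo $2$, the $a_i,b_i$ are symplectic, the $z_j$ are orthonormal, and the two sets are orthogonal to each other;
\item $z_1+\dots+z_h=c_F$.
\end{itemize}

Abstractly, $F$ is the boundary connected sum of an orientable surface $S$ of genus $g$ with one boundary component and $h$ M\"obius bands. A symplectic basis of $H_1(S;\Z)$, together with the cores of the bands, is a second basis with these two properties. By Lemma \ref{lem:mcg}, a homeomorphism of $F$ takes the second basis to the first, up to an overall sign. Move $S$ by this homeomorphism and shrink it into the interior of $F$. Then $\{a_i,b_i\}$ is a symplectic basis for the \emph{integral} intersection form of $S$.

Let $A$ be the Seifert matrix of $S\subset S^3$ in this basis. Then
\[
A+A^T=\bigoplus_{i=1}^g\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A-A^T=\pm\bigoplus_{i=1}^g\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
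\]
So $A$ or $A^T$ is a block sum of copies of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and $\det(tA-A^T)=t^g$.
\end{proof}

\subsection{Number theory: presentations of small rank}

\begin{lem}\label{lem:rank}
A nondegenerate symmetric $\Q/\Z$-valued form on an abelian group of odd order with $r$ generators is presented by an odd lattice of rank $r+1$.
\end{lem}

\begin{proof}
For $r=0$ take $\langle1\rangle$, so let $r\ge1$. Forms on groups of odd order are diagonalizable \cite{Wal63}. We can therefore write the form as an orthogonal sum of forms $\alpha_j/q_j$ on $\Z/q_j$, for $1\le j\le r$, with $\gcd(\alpha_j,q_j)=1$. We are free to change $\alpha_j$ modulo $q_j$.

Let $R$ be the symmetric tridiagonal matrix of size $r+1$ with diagonal entries $\alpha_1/q_1,\dots,\alpha_r/q_r,m$ and off-diagonal entries $1,\dots,1,b$. The integers $m$ and $b$ will be chosen below. For $j\le r$, write the $j$th leading principal minor as $N_j/(q_1\cdots q_j)$. Then $N_0=1$, $N_1=\alpha_1$, and
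\[
N_j=\alpha_jN_{j-1}-q_jq_{j-1}N_{j-2}\qquad(2\le j\le r).
\]
We arrange inductively that $N_1,\dots,N_r$ are distinct primes, congruent to $3$ modulo $4$, that do not divide $q_1\cdots q_r$. Indeed, as $\alpha_j$ varies modulo $q_j$, the number $N_j$ runs through a residue class modulo $q_jN_{j-1}$. This modulus is odd and the class is prime to it, so Dirichlet's theorem applies.

Now
\[
q_1\cdots q_r\det R=mN_r-b^2q_rN_{r-1}.
\]
Since $N_r\equiv3\pmod4$, one of $\pm q_rN_{r-1}$ is a nonzero square modulo $N_r$. So we can choose $b$ and $m$ to make the right side equal to $\pm1$.

The group $\Z^{r+1}+R\Z^{r+1}$ contains $\Z^{r+1}$ with index $q_1\cdots q_r$. Its subgroup $R\Z^{r+1}$ has the same covolume, so the two are equal. Hence $Q=R^{-1}$ is an integer matrix. It presents the form given by $R$ modulo $\Z$ on $\Z^{r+1}/Q\Z^{r+1}=\bigoplus_j\Z/q_j$, which is the given form. The last diagonal entry of $Q$ is $\pm N_r$, so $Q$ is odd.
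\end{proof}

\subsection{Proofs of Theorems \ref{thm:realize}, \ref{thm:toptorus}, and \ref{thm:asymp}}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Take $S\subset F\subset S^3$ as in Proposition \ref{prop:subsurface}, and put $J=\partial S$ and $P=F\setminus\operatorname{int}S$. Then $P$ is an annulus with $h$ crosscaps. Write $B^4=B'\cup(S^3\times[0,1])$, where $B'$ is a smaller ball with boundary $S^3\times\{0\}$. By Freedman's theorem \cite[Theorem 11.7B]{FQ90}, the knot $J$ bounds a locally flat disk $\Delta\subset B'$ with $\pi_1(B'\setminus\Delta)\cong\Z$. The surface
\[
F'=\Delta\cup(J\times[0,\tfrac12])\cup(P\times\{\tfrac12\})\cup(K\times[\tfrac12,1])
\]
is locally flat and nonorientable, has boundary $K$, and satisfies $b_1(F')=h$.

Cut $B^4\setminus F'$ along the level $\frac12$. By van Kampen's theorem, its fundamental group is the pushout of
\[
\pi_1(B'\setminus\Delta)\longleftarrow\pi_1(S^3\setminus P)\longrightarrow\pi_1(S^3\setminus K).
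\]
The right-hand map is onto, because any intersection point of a loop with $P$ can be slid along $P$ and pushed off across $J$. So $\pi_1(B^4\setminus F')$ is a quotient of $\Z$. Since $F'$ is nonorientable, Alexander duality shows that this group is $\Z/2$.

The bound $\gtop(K)\le r+1$ now follows from Lemma \ref{lem:rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toptorus}]
The group $H_1(\Sigma_2(T_{p,q});\Z)$ is cyclic, and it is trivial when $pq$ is odd. So the first statement and (a) follow from Theorem \ref{thm:realize}.

Let $p$ be even and put $Y=\Sigma_2(T_{p,q})$. By Lemma \ref{lem:linking}, one of the odd lattices $\langle\pm q\rangle$ presents the linking form of $Y$ if and only if $p/2$ or $-p/2$ is a square modulo $q$. In that case Theorem \ref{thm:realize} provides the M\"obius band in (b).

Conversely, suppose that $T_{p,q}$ bounds a locally flat M\"obius band, and let $W$ be the double cover of $B^4$ branched along it. Then $b_1(W)=b_3(W)=0$ and $b_2(W)=1$ \cite[Proposition 5.1]{DO12}. If the complement of the band has group $\Z/2$, then $W$ is simply connected. Its intersection form is then $\langle\pm q\rangle$ and presents the linking form. This proves (b).

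In general, let $\langle\pm d\rangle$ be the intersection form of $W$, and let $M\subset H_1(Y;\Z)$ be the image of the torsion subgroup of $H_2(W,Y;\Z)$. By the standard duality argument \cite{AHV76}, $M$ is isotropic, $M^\perp$ is the image of $H_2(W,Y;\Z)$, and $\langle\pm d\rangle$ presents the induced form on $M^\perp/M$. Put $n=|M|$, so that $q=dn^2$. The group $M^\perp$ is generated by $n$ times the generator in Lemma \ref{lem:linking}, and this element has self-linking $-p/2d$. Hence $p/2$ or $-p/2$ is a square modulo $d$. Since $q_0$ divides $d$, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
If $p/2$ is a perfect square, apply Theorem \ref{thm:toptorus}(b). Otherwise neither $p/2$ nor $-p/2$ is a perfect square. Let $\mathcal P_\pm$ be the set of primes not dividing $p$ modulo which $\pm p/2$ is a square. By quadratic reciprocity, each of these sets consists of the primes in half of the invertible residue classes modulo $2p$. By the theorem of Landau and Wirsing \cite{Wir61}, the number of integers up to $N$ all of whose prime factors lie in $\mathcal P_\pm$ is asymptotic to $C_\pm N/\sqrt{\log N}$, for constants $C_\pm>0$.

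If all prime factors of $q$ lie in $\mathcal P_+$, then $p/2$ is a square modulo $q$, by Hensel's lemma and the Chinese remainder theorem. Theorem \ref{thm:toptorus}(b) now gives the lower bound.

If $\gtop(T_{p,q})=1$, then by Theorem \ref{thm:toptorus}(c) we have $q=q_0n^2$, where the prime factors of $q_0$ all lie in $\mathcal P_+$ or all lie in $\mathcal P_-$. The number of such $q\le N$ is at most
\[
\sum_{n\le N^{1/4}}O\!\left(\frac{N}{n^2\sqrt{\log N}}\right)+\sum_{n>N^{1/4}}\frac N{n^2}=O\!\left(\frac N{\sqrt{\log N}}\right).\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Correction to Section 3.2.} In the paragraph preceding the proof of Proposition \ref{prop:family}, the expression displayed for the change in $pq-rs$ should be disregarded. The change in $\mu$ is $br+as+2rs$, as stated there, so by \eqref{eq:m} the change in $pq-rs$ is $4(br+as+2rs)$. Only the parity of the change in $\mu$ is used.

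\end{document}
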